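\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\sgn}{sgn}
\def\sss{\subsubsection}

\title{Correlation functions of finite range in nonlinear lattice maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
In the spatiotemporal cat map, connected two-point functions of local operators vanish, an effect that has been attributed to linearity. We study connected functions of every order, in nonlinear versions of the map. For a chain whose on-site kick is a Blaschke product with a zero of order at least four at the origin, we prove that the connected $k$-point function of the field is exactly zero unless all the points lie within a distance $k-3$ in space and time. This range is attained for every such kick and every $k\geq 5$, and the bound holds at all times on a ring of as few as $k$ sites. The order four is a sharp threshold: below it, arbitrarily small deformations of the cat map can have correlations of infinite range. Finally, in two or more spatial dimensions the range is at most $k/2-1$ for every smooth kick, and this is optimal in two dimensions.

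\tableofcontents

\section{Introduction}

The statistical state of a chaotic many-body system is described by a hierarchy of correlation functions. Even in solvable models one usually controls only its first few levels, and often only until the light cone has wrapped around the system. It is therefore useful to have nonlinear models in which an exact statement can be made about the whole hierarchy.

Hu and Rosenhaus \cite{HR} showed that in the spatiotemporal cat map \cite{GO,GC} the connected two-point function of local operators vanishes after a few time steps. They conjectured that correlation functions with insertions at several different times also factorize, and expected a nonlinear term to destroy the effect. Fouxon and Gutkin \cite{FG} computed two- and three-point functions in the perturbed chain. As in dual-unitary circuits \cite{BKP} and their classical analogs \cite{CDKP}, correlations are confined to light rays, along which they generically decay exponentially. In fully dual-unitary kicked lattices with two or more spatial dimensions, two-point functions vanish after a finite time \cite{OKGG}. At higher order there are vanishing results for particular arrangements of operators \cite{HR,GBAWG}, and linear maps are known to be mixing of all orders \cite{SW,AFN}. In this paper we bound the support of connected functions of arbitrary order and arrangement, without assuming linearity or a small perturbation.

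In Sec.~\ref{sec:2} we write correlation functions as sums over an integer-valued field, and obtain a criterion for exact independence that involves only the signs of this field. In Sec.~\ref{sec:3} we apply it to a family of analytic deformations of the spatiotemporal cat map, labeled by an integer $q$. For $q\geq4$, connected $k$-point functions have range $k-3$ for functions of the field, and at most $2k-5$ for the local operators of \cite{HR}; the precise statements are (\ref{main1}) and (\ref{main2}). The undeformed case proves the conjecture of \cite{HR} for separated operators. In Sec.~\ref{sec:4} we show that the range can be infinite for every $q\leq3$. In Sec.~\ref{sec:5} we show that in higher dimensions the range is finite for an arbitrary nonlinearity. Sec.~\ref{sec:6} lists some remaining questions.

\section{Kicked lattice maps}\label{sec:2}

Let $x=(n,t)$, with $n\in\Z^d$ and $t\in \Z$, and let $(A\phi)_x$ be the sum of $\phi$ over the $2d+2$ nearest neighbors of $x$ in spacetime. We consider a circle-valued field obeying
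\be\label{eom}
(A\phi)_x=F_x(\phi_x)\quad \text{mod }1~,
\ee
where each kick $F_x$ is a smooth map of the circle $\mathbb{R}/\Z$ to itself. The spatiotemporal cat map has $d=1$ and $F_x(\phi)=s\phi$. The momentum is $\pi_{n,t}=\phi_{n,t}-\phi_{n,t-1}$, and averages are taken with all $\phi_{n,0}$ and $\pi_{n,0}$ independent and uniform. A time step has the form $(\phi_{t-1},\phi_t)\mapsto(\phi_t,G_t(\phi_t)-\phi_{t-1})$, which is invertible and preserves this measure. Hence the fields on any two consecutive time slices are independent and uniform.

A \emph{field operator} at $x$ is a bounded measurable function of $\phi_x$. A \emph{local operator} at $x=(n,t)$ is, as in \cite{HR}, a function of $\phi_{n,t}$ and $\pi_{n,t}$, which we also take to be bounded and measurable. It depends on the field at the two points $(n,t)$ and $(n,t-1)$. For operators at $x_1,\ldots,x_k$, with $k\geq2$, we set
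\be
\Delta=\max_{i,j}\|x_i-x_j\|_\infty~.
\ee
The connected function $\la\mO_1\cdots\mO_k\ra_c$ is the joint cumulant. Thus a full correlation function is a sum, over partitions of the operators, of products of connected functions. A connected function vanishes if its operators can be divided into two nonempty groups that are independent of each other.

\sss*{Fourier series}

For a finitely supported integer function $a$, let
\be
C(a)=\Big\la \exp\Big(2\pi i\sum_x a_x\phi_x\Big)\Big\ra~.
\ee
The $C(a)$ with $a$ supported in a finite set $S$ determine the joint distribution of the fields on $S$. The kicks enter through the coefficients
\be
e^{2\pi i uF_x(\phi)}=\sum_{m\in\Z}K_x(u,m)\,e^{2\pi i m\phi}~,\qquad u\in\Z~,\qquad K_x(0,m)=\delta_{m,0}~.
\ee
Extending the Fourier computation of \cite{HR} to nonlinear kicks, we will show that
\be\label{sum}
C(a)=\sum_u W(a,u)~,\qquad W(a,u)=\prod_x K_x\big(u_x,(Au)_x-a_x\big)~,
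\ee
where $u$ runs over the finitely supported integer functions on spacetime.

Let $a$ be supported at times $t_-\leq t\leq t_+$, with $t_+\geq t_-+2$. By (\ref{eom}) we may insert
\be
1=\exp\Big(2\pi i\sum_x u_x\big(F_x(\phi_x)-(A\phi)_x\big)\Big)
\ee
into the average. Take $u$ on the slice $t_+-1$, with $u_{n,t_+-1}=a_{n,t_+}$, and expand each $e^{2\pi iu_xF_x}$ in modes $m_x$. This replaces $a$ by $a+m-Au$, which vanishes on the slice $t_+$. Repeat the step on successively earlier slices, the last time with $u$ on the slice $t_-+1$. The exponent is then supported on two consecutive slices, so the average imposes $a+m-Au=0$, where $u$ and $m$ now collect all the steps. This gives (\ref{sum}) with $u$ supported in $t_-<t<t_+$. Every other $u$ has $W(a,u)=0$. For instance, if a latest point of its support has $t\geq t_+$, then directly above that point $u=a=0$ and $Au\neq0$.

These sums converge absolutely. Integration by parts gives $\sum_m|K_x(u,m)|(1+|m|)^p\leq c_{x,p}(1+|u|)^{p+2}$ for every integer $p\geq0$. Only finitely many $x$ occur, and at each step $u$ is linear in $a$ and the preceding $m$'s. Summing from the last step to the first therefore leaves a polynomially bounded function at each stage.

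\sss*{Sign patterns}

A \emph{pattern} is a finitely supported function $\sigma$ with values in $\{0,\pm1\}$. A point with $\sigma_x=0$ is \emph{unbalanced} if it has nonzero neighbors and they all have the same sign.

Fix a finite set $S$, and let $a$ be supported in $S$. If $W(a,u)\neq0$, then $(Au)_x=0$ at each $x\notin S$ with $u_x=0$. So the pattern $\sgn u$ obeys the rule
\be\label{rule1}
\text{every unbalanced point belongs to }S~.
\ee
A point one step beyond an extreme point of the support, in any coordinate direction, has exactly one nonzero neighbor. Thus (\ref{rule1}) confines the support to the interior of the smallest coordinate box containing $S$, and only finitely many patterns obey it.

Given two patterns, let $\sigma\circ\sigma'$ equal $\sigma$ where $\sigma\neq0$, and $\sigma'$ elsewhere.\footnote{This is the composition of sign vectors used in the theory of oriented matroids \cite{OM}. It takes the place of linear superposition, which is not available here.} If both obey (\ref{rule1}), so does $\sigma\circ\sigma'$. Indeed, let $x\notin S$ be a zero of $\sigma\circ\sigma'$. If $x$ is adjacent to the support of $\sigma$, it has neighbors of both signs there. If it is not, all its neighbors carry the values of $\sigma'$.

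Call a pattern \emph{admissible} if it obeys (\ref{rule1}). (In Sec.~\ref{sec:3} we add a second rule, which is also preserved by composition.) Composing all the admissible patterns gives an admissible pattern $\sigma_S$. Its support, which we denote by $D$, contains the support of every $u$ that contributes to (\ref{sum}), for every $a$ supported in $S$.

\sss*{Independence across a cut}

Choose any one of the $d+1$ coordinates, and call its level sets slices. A \emph{cut} is the division of spacetime between two adjacent slices. It is \emph{open} if neither slice meets $D$, and \emph{blocked} otherwise. Then
\be\label{cut}
\text{the fields on the two parts of $S$ separated by an open cut are independent.}
\ee
To see this, split $a=a_L+a_R$ and $u=u_L+u_R$ at the cut, with $u$ supported in $D$. Since $u$ vanishes next to the cut, $W(a,u)=W(a_L,u_L)W(a_R,u_R)$. Summing over $u$ gives a product, $C(a)=Z_L(a_L)Z_R(a_R)$. Therefore $C(a_L)C(a_R)=C(a)C(0)=C(a)$, which is (\ref{cut}).

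If $D$ is empty, then $C(a)=\delta_{a,0}$, and all the fields on $S$ are independent and uniform. In general, our task is to bound the number of blocked cuts in terms of $|S|$.

\section{Nonlinear spatiotemporal cat map}\label{sec:3}

We now take $d=1$. With $z=e^{2\pi i\phi}$, let the kicks be Blaschke products,\footnote{Blaschke deformations of a single cat map were used in \cite{SBJ} to find Ruelle resonances exactly. That some such deformations retain the double exponential mixing of the linear map is shown in \cite{Sh}.}
\be\label{kick}
e^{2\pi iF_x(\phi)}=z^q\prod_{j=1}^{s-q}\frac{z-\alpha_{x,j}}{1-\bar\alpha_{x,j}z}~,\qquad\text{i.e.}\qquad
F_x(\phi)=s\phi+\frac1\pi\sum_{j=1}^{s-q}\arg\big(1-\alpha_{x,j}e^{-2\pi i\phi}\big)~.
\ee
Here $0\leq q\leq s$ are integers. The $\alpha_{x,j}$ are arbitrary points of the open unit disk, which may or may not depend on $x$. Setting them to zero gives the spatiotemporal cat map.

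Throughout this section $q\geq4$. We will prove that
\begin{align}
\la\mO_1\cdots\mO_k\ra_c&=0\quad\text{for field operators with }\Delta>\max(k-3,\,0)~,\label{main1}\\
\la\mO_1\cdots\mO_k\ra_c&=0\quad\text{for local operators with }\Delta>\max(2k-5,\,k-1)~.\label{main2}
\end{align}

\sss*{A maximum principle}

For $u>0$, the $u$'th power of the Blaschke product is holomorphic on the closed disk and vanishes at the origin to order at least $qu$. Negative $u$ follow by complex conjugation. So for $u\neq0$,
\be\label{oneside}
K_x(u,m)=0\quad\text{unless}\quad m/u\geq q~.
\ee
A \emph{domain} of a pattern is a nearest-neighbor connected component of $\{\sigma=1\}$ or of $\{\sigma=-1\}$. If $a$ is supported in $S$ and $W(a,u)\neq0$, then $\sgn u$ obeys a second rule,
\be\label{rule2}
\text{every domain contains a point of }S~.
\ee
For suppose that a domain, say a positive one, misses $S$. At a point $x$ where $u$ is largest on the domain, each neighbor has $u\leq u_x$, while (\ref{oneside}) gives $(Au)_x\geq4u_x$. All four neighbors therefore attain the same maximum. Repeating this forward in time contradicts the finiteness of the support.

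In this section, admissible means obeying both (\ref{rule1}) and (\ref{rule2}). We must check that composition preserves this. Let $\sigma,\sigma'$ be admissible, and suppose that a domain $\Omega$ of $\sigma\circ\sigma'$, say a positive one, misses $S$. It contains no point with $\sigma=1$, since it would then contain a whole domain of $\sigma$. So $\sigma=0$ on $\Omega$. No point of $\Omega$ is adjacent to the support of $\sigma$, since by (\ref{rule1}) it would have a neighbor with $\sigma=1$, and that neighbor would be in $\Omega$. Hence $\Omega$ is a domain of $\sigma'$, contradicting (\ref{rule2}). We may therefore define $\sigma_S$ and $D$ using both rules, and (\ref{cut}) continues to hold.

\sss*{Counting domains}

Consider any nonzero pattern in the plane, admissible or not. A column is a line of fixed $n$, and a \emph{block} is a maximal run of consecutive columns that meet the support. Take a block of $w$ columns, containing $c$ domains. Each of its columns has a top and a bottom point in the support. Call the part of the column above the top its upper ray, and the part below the bottom its lower ray. Let $b$ be the number of these $2w$ rays that contain an unbalanced point. Looking just beyond the highest and lowest points of the block, we see that $b\geq2$. We claim that\footnote{Sign counts of a similar kind give sharp degree bounds for polynomials that are constant on a line \cite{DKR,LP}. Planarity is combined with the maximum principle, for discrete harmonic functions, in \cite{BCG}. For the linear map on the infinite chain, $C(a)\neq0$ means that a sum of monomials vanishes on the curve $X+X^{-1}+T+T^{-1}=s$. The height bounds of \cite{V,BM} for such sums are quadratic in the number of terms.}
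\be\label{count}
2c+b\geq2w+2~.
\ee
Let $\nu$ be the number of pairs of adjacent columns whose tops have opposite signs, plus the corresponding number for the bottoms. We bound $\nu$ from both sides.

Let $h_n$ be the height of the top of column $n$, with $h_n=-\infty$ for an empty column. For a column of the block put $H=\max(h_{n-1},h_n+1,h_{n+1})$. The point $(n,H)$ lies on the upper ray and has a nonzero neighbor. Each of its nonzero neighbors is the top of one of the columns $n-1,n,n+1$. If $(n,H)$ is not unbalanced, one of these has sign opposite to the top of column $n$. It must be the top of an adjacent column, at height $H>h_n$. Thus each upper ray without an unbalanced point gives a pair counted by $\nu$. Different rays give different pairs, because column $n$ is the lower member of its pair. Treating the lower rays in the same way,
\be\label{lower}
\nu\geq2w-b~.
\ee

For the upper bound, let the rays end at a vertex at infinity, and shrink each domain to a vertex by contracting a spanning tree. The rays become the edges of a bipartite multigraph drawn on the sphere. Around infinity the upper rays appear from left to right, followed by the lower rays from right to left. Whenever two consecutive edges at infinity lead to the same domain, delete one of them. If only one edge is left, delete it as well. The number of remaining edges is the number of changes of domain around infinity, which is at least $\nu$. If any edges remain, they form a connected bipartite graph with no face of length two. Every face then has length at least four, and Euler's formula bounds the number of edges by twice the number of vertices minus four. In either case,
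\be\label{upper}
\nu\leq2(c+1)-4=2c-2~.
\ee
Together, (\ref{lower}) and (\ref{upper}) prove (\ref{count}). The same count applies to blocks of rows.

\sss*{Vanishing beyond a finite range}

Apply (\ref{count}) to $\sigma_S$, assuming that $D$ is not empty. By the two rules, the columns of a block contain at least
\be\label{block}
c+b\geq w+1+\frac b2\geq w+2
\ee
points of $S$. A block of width $w$ blocks $w+1$ cuts, and different blocks block different cuts. So if $\beta$ is the total number of blocked cuts between columns, the blocks contain at least $\beta+1$ points of $S$. There is another point of $S$ to the left of the first block, and another to the right of the last. Hence
\be\label{beta}
\beta\leq|S|-3~,
\ee
and likewise for rows.

For field operators take $S=\{x_1,\ldots,x_k\}$. If the connected function is nonzero, then by (\ref{cut}) every cut that separates two of the points is blocked. So either $\Delta=0$, or $D$ is not empty and $\Delta\leq k-3$. This proves (\ref{main1}).

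For local operators let $S$ consist of the points $(n_i,t_i)$ and $(n_i,t_i-1)$, so that $|S|\leq2k$. Suppose again that the connected function is nonzero. If $D$ is empty, the fields are independent, and the operators must be linked to one another through shared points. This gives $\Delta\leq k-1$. Now let $D$ be nonempty, and let $\Delta_n$ and $\Delta_t$ be the largest separations in space and in time.

Each operator lies in a single column. The blocks contain at least $(\beta+1)/2$ operators, and two more lie outside them. Therefore
\be\label{space}
\Delta_n\leq\beta\leq2k-5~.
\ee

In the time direction, $S$ spans $\Delta_t+2$ rows. Let $D$ have $J$ blocks of rows, of widths $w_1,\ldots,w_J$. A row in the span that misses $D$ must contain a point of $S$, unless both adjacent rows meet $D$. Otherwise an open cut next to it would divide the operators into two independent groups. There are at most $J-1$ such exceptional rows, so (\ref{block}) gives
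\be
|S|\geq\sum_{j}(w_j+2)+\Big(\Delta_t+2-\sum_j w_j\Big)-(J-1)=\Delta_t+J+3~.
\ee
For $J\geq2$ this is at least $\Delta_t+5$.

For $J=1$ we keep the term $b/2$ in (\ref{block}), and find $|S|\geq\Delta_t+3+b_L/2+b_R/2$. Here $b_L,b_R\geq1$ count the left and right rays that contain an unbalanced point. In the rows of the block and the two rows next to it, all the points used in this count can be chosen in $D$ or adjacent to $D$. Suppose that $b_L=1$. Then the leftmost column of $D$ contains just one point of $D$. Its left neighbor $y$ is in $S$, and is the only point of its column adjacent to $D$. An operator containing $y$ has a second point directly above or below $y$, which has not yet been counted. Thus the left side contributes at least $1$, whether $b_L=1$ or $b_L\geq2$, and so does the right side. Again $|S|\geq\Delta_t+5$. Hence $\Delta_t\leq2k-5$, which completes the proof of (\ref{main2}).

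It follows that $k\geq4$ local operators at mutual distances greater than $2k-5$ satisfy
\be\label{fact}
\la\mO_1\cdots\mO_k\ra=\la\mO_1\ra\cdots\la\mO_k\ra~,
\ee
as conjectured for the linear map in \cite{HR}. Moreover, a nonempty $D$ has $\beta\geq2$, so the second inequality in (\ref{space}) forces $k\geq4$. For two or three local operators, (\ref{fact}) therefore holds whenever no two of them share a point.

\sss*{Finite rings}

Now let $n$ be periodic, with $N\geq3$ sites. The expansion (\ref{sum}) and the construction of $D$ are unchanged, since (\ref{rule1}) still bounds the support in time. We will show that if $|S|\leq N$, then two adjacent columns miss $D$.

Suppose first that $D$ meets every column. Then (\ref{lower}) holds with $w=N$. Spacetime is a cylinder, so the upper and lower rays end at two different vertices on the sphere. Deleting edges around each of them as before, and applying Euler's formula to each component that has edges, gives $\nu\leq2(c+2)-4$. Hence $|S|\geq c+b\geq N+b/2>N$. Suppose next that $D$ misses some columns, but no two adjacent ones. The blocks obey (\ref{block}), and their widths satisfy $\sum_j(w_j+1)=N$. Again $|S|>N$.

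Label the sites $1,\ldots,N$ so that columns $N$ and $1$ miss $D$. Removing the bonds between these two columns changes neither of the rules for $\sigma_S$, nor any weight $W(a,u)$ with $u$ supported in $D$. The planar argument now applies as it stands. Thus (\ref{main1}) holds for $N\geq k$ and (\ref{main2}) holds for $N\geq2k$, with distances measured around the ring. There is no restriction on the times.

The condition $N\geq k$ cannot be weakened to $N\geq k-3$. Take the linear map, and let $T$ be the shift in time. The adjacency matrix of the ring has a monic integer minimal polynomial $Q$ of degree $\lfloor N/2\rfloor+1$, and (\ref{eom}) gives $Q(s-T-T^{-1})\phi_{0,t}=0$ mod $1$. This recurrence has extreme coefficients $\pm1$, so every $\phi_{0,t}$ is an integer combination of at most $N+2$ fixed ones. The fields at any $N+3$ times, however far apart, therefore obey a nontrivial integer relation $\sum_ta_t\phi_{0,t}=0$ mod $1$. Choose one of minimal support; it involves at least two times. The corresponding operators $e^{2\pi ia_t\phi_{0,t}}$ have product $1$. Every nonempty proper subproduct is a nontrivial Fourier mode of the initial data, and averages to zero. Their connected function is therefore $1$.

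\sss*{Correlation functions at the maximal range}

Return to the infinite chain, with any of the kicks considered in this section. Put $\psi_j=\phi_{j+1,j}+\phi_{j,j+1}$. On the light ray $n=t$, the equation of motion reads $\psi_{j-1}+\psi_j=F_{j,j}(\phi_{j,j})$. The alternating sum telescopes:
\be\label{ray}
\psi_0+\sum_{j=1}^L(-1)^jF_{j,j}(\phi_{j,j})-(-1)^L\psi_L=0\quad\text{mod }1~.
\ee
Exponentiating field by field gives $k=L+4$ field operators at distinct points, with product $1$ and $\Delta=L+1$. Each has mean zero, by (\ref{oneside}).

If a subset of these operators has a nonzero connected function, its set $D$ is not empty. Let $\mu$ and $\mu'$ be the largest and smallest values of $n-t$ on $D$. Let $(n,t)$ and $(n',t')$ be the latest and earliest points of $D$ on the line $n-t=\mu$. Then $(n+1,t)$ and $(n',t'-1)$ are distinct unbalanced points on the line $n-t=\mu+1$. Similarly there are two on the line $n-t=\mu'-1$. All our operators have $|n-t|\leq1$, so $\mu=\mu'=0$, and the subset contains all four operators off the light ray. Only the one-part partition can then contribute to the full correlation function, and
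\be
\la\mO_1\cdots\mO_k\ra_c=1\qquad\text{at}\qquad\Delta=k-3~.
\ee
So (\ref{main1}) is optimal for every $k\geq5$ and every choice of the $\alpha_{x,j}$.

For $L=2$, group the six factors by column. This gives four local operators of mean zero, at four different sites, with product $1$. Any three are independent, so their connected function is $1$. Thus the factorization of three-point functions does not extend to four points without a condition on the distances. Here $\Delta=3$, which saturates (\ref{main2}).

For larger $k$, the linear map comes within one lattice spacing of (\ref{main2}). Let $P_R$ be the integer polynomial with $P_R(X+X^{-1})=X^R+X^{-R}$. The equation of motion gives
\be
\phi_{R,0}+\phi_{-R,0}=\sum_{|t|\leq R}p_t\,\phi_{0,t}\quad\text{mod }1~,\qquad \sum_tp_tT^t=P_R(s-T-T^{-1})~.
\ee
The roots of $P_R$ lie in $(-2,2)$. So $P_R(s+T+T^{-1})$ is a product of trinomials with positive coefficients, and no $p_t$ vanishes. Exponentiating, and pairing consecutive times in the middle column, gives $k=R+3$ local operators with product $1$ and $\Delta=2k-6$. Each subproduct averages to zero unless it is identically $1$, in which case so is its complement. A nonempty subproduct lying in the middle column is not $1$, since the fields in one column are independent. A subproduct containing just one of $\phi_{\pm R,0}$ is not $1$ either, since together with its mirror image it would give $\phi_{R,0}=\phi_{-R,0}$. The connected function is therefore $1$.

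\section{Maps below the threshold}\label{sec:4}

The condition $q\geq4$ entered only through the maximum principle, but it cannot be relaxed. Fix $s\geq4$ and $0\leq q\leq3$, and in (\ref{kick}) take
\be
\alpha_{x,j}=\rho\, e^{i\theta_x}~.
\ee
Here $0<\rho<1$ is transcendental, and may be as small as we like. The phases $\theta_x$ are chosen independently and uniformly, and are then held fixed. We will show that on the infinite chain there is an order $k$ such that, for almost every choice of the phases,
\be\label{main3}
\la\mO_1\cdots\mO_k\ra_c\neq0\quad\text{for some field operators with arbitrarily large }\Delta~.
\ee

\sss*{A large field with few sources}

For each integer $R\geq100$ we construct an integer field $u$ of radius $R$, and a set $E$ whose size is bounded independently of $R$, such that at every $x\notin E$,
\be\label{three}
\text{either}\quad u_x=(Au)_x=0~,\qquad\text{or}\quad u_x\neq0\ \text{ and }\ (Au)_x/u_x\geq3~.
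\ee
The field will be a large, slowly oscillating wave on eight spokes, joined by small, rapidly alternating values in between.

Everything is invariant under the symmetries of the square, so we work in the octant $0\leq n\leq t$ and write $r=n+t$. We set $u=0$ outside $20\leq r\leq R$. Within this range, the points with $n\leq4$ or $t-n\leq4$ form the \emph{spokes}, and the others form the \emph{sector}. The edges of the sector are $n=5$ and $t-n=5$, and its other points are called interior. The set $E$ consists of the points with $r\leq20$, together with those that have $r\in\{R,R+1\}$ and $\min(n,t-n)\leq5$.

Let $v$ vanish off the spokes, and on them put
\be
v_{n,t}=\begin{cases}
\cos\frac{\pi n}{10}\ \sin\pi\big(\frac{3t}{10}+\frac1{20}\big)~,& n\leq4~,\\[4pt]
\cos\frac{\pi(t-n)}{10}\ \sin\pi\big({-}\frac{n+t}{5}+\frac1{20}\big)~,& t-n\leq4~.
\end{cases}
\ee
None of these values is zero. The cosines vanish on the edges of the sector. So at spoke points outside $E$ we have $Av=\lambda v$, where
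\be
\lambda=2\cos\frac\pi{10}+2\cos\frac{3\pi}{10}=4\cos\frac\pi{10}\cos\frac\pi5=\sqrt{5+2\sqrt5}~,\qquad 3<\lambda<4~.
\ee
On the sector define the signs
\be
\epsilon_{n,t}=\sgn\sin\pi\Big(\frac{3t-7n}{10}+\frac72+\frac1{20}\Big)~.
\ee
They alternate along each layer of fixed $r$. On the two edges, outside $E$,
\be
(Av)_{5,t}=\cos\frac{2\pi}5\,\sin\pi\Big(\frac{3t}{10}+\frac1{20}\Big)~,\qquad
(Av)_{n,n+5}=2\cos\frac{2\pi}5\cos\frac\pi5\,\sin\pi\Big({-}\frac{2n}5-1+\frac1{20}\Big)~,
\ee
and in both cases $\sgn Av=\epsilon$.

Next choose positive integers $g$ on the sector, starting with $g=1$ on the layer $R$ and working inward. Two consecutive sector points $(n-1,t)$ and $(n,t-1)$ of a layer have opposite signs, so exactly one of them has the sign $\epsilon_{n,t}$. We require it to have the larger value of $g$, by a margin exceeding five times the largest $g$ already chosen in the outer layers. Any such sequence of rises and falls along a layer can be realized by positive integers. Finally, set
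\be
u=\epsilon g\ \text{ on the sector}~,\qquad u=\lfloor Mv\rfloor\ \text{ on the spokes}~,
\ee
with $M$ large.

We now check (\ref{three}). At an interior point of the sector, the two inward neighbors have a sum of the right sign, which exceeds $3|u_x|$ plus the magnitudes of the two outward neighbors. On an edge, $Au=M\,Av+O(1)$ has the sign of $u$, and $u$ does not depend on $M$. On a spoke, $(Au)_x/u_x\to\lambda>3$ as $M\to\infty$. On the layer $R+1$, outside $E$, the two inward neighbors are $1$ and $-1$, so $Au=0$. Beyond that layer there is nothing to check. Thus (\ref{three}) holds for all large $M$.

\sss*{Absence of cancellations}

Put $a=(A-s)u$ on $E$, and $a=0$ elsewhere. We first show that $W(a,u)\neq0$. Rotating $z$ in (\ref{kick}) gives
\be
K_x(u,m)=e^{i\theta_x(su-m)}K^0(u,m)~,
\ee
where $K^0$ is the coefficient at $\theta_x=0$. For $u>0$ and $j=m-qu\geq0$, it is the coefficient of $z^j$ in $(z-\rho)^p(1-\rho z)^{-p}$, where $p=(s-q)u\geq1$. This is an integer polynomial in $\rho$ with leading term $(-1)^p\binom{p+j-1}{j}\rho^{p+j}$, so it is nonzero at transcendental $\rho$. By conjugation, $K^0(u,m)\neq0$ whenever $u\neq0$ and $m/u\geq q$. The factors of $W(a,u)$ on $E$ are $K_x(u_x,su_x)$, and the others are covered by (\ref{three}). None of them vanishes.

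Writing $W^0$ for the weight at zero phases, the expansion (\ref{sum}) becomes
\be
C(a)=\sum_{u'}W^0(a,u')\exp\Big(i\sum_x\theta_x\,(su'-Au'+a)_x\Big)~.
\ee
This is an absolutely convergent Fourier series in finitely many phases. The operator $s-A$ is injective on finitely supported functions, as one sees by looking directly above a latest point of the support. Different $u'$ therefore have different frequencies, and cannot cancel. At the spoke point $x_0=(0,\lfloor R/2\rfloor)$, the frequency of the term $u'=u$ is $(s-\lambda)Mv_{x_0}+O(1)$, which is nonzero for large $M$. So $C(a)$ depends on $\theta_{x_0}$.

Now expand $C(a)$ in connected functions of the operators $e^{2\pi ia_x\phi_x}$, $x\in E$. At least one of them, belonging to a subset $E'$, depends on $\theta_{x_0}$. By (\ref{rule1}), it can depend only on the phases in the smallest box containing $E'$, so this box contains $x_0$. Every point of $E$ is at distance at least $R/2-21$ from $x_0$, and hence $E'$ has $\Delta\geq R/2-21$. Its connected function is continuous in the phases and not identically zero, so it is nonzero with positive probability. Disjoint translates of the box carry independent phases, and so almost surely some translate has a nonzero connected function. Since $|E|$ is bounded, the same value $k=|E'|$ occurs for infinitely many $R$. This proves (\ref{main3}).

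\section{Higher-dimensional maps}\label{sec:5}

We now take the infinite lattice with $d\geq2$, and allow arbitrary smooth kicks $F_x$. We will prove that
\begin{align}
\la\mO_1\cdots\mO_k\ra_c&=0\quad\text{for field operators with }\Delta>k/2-1~,\label{main4}\\
\la\mO_1\cdots\mO_k\ra_c&=0\quad\text{for local operators with }\Delta>k-1~.\label{main5}
\end{align}
This is an all-orders classical counterpart of the two-point result of \cite{OKGG}. Only the rule (\ref{rule1}) is available, and we define $\sigma_S$ and $D$ as in Sec.~\ref{sec:2}. The extra dimension will supply a replacement for the maximum principle.

\sss*{Projecting a pattern}

Write $x=(y,h)$, where $h$ is one of the coordinates, and let $\sigma$ obey (\ref{rule1}). If the line over $y$ meets the support, let $h(y)$ be the height of its top point in the support, and set
\be
\sigma^+_y=(-1)^{h(y)}\sigma_{y,h(y)}~.
\ee
For an empty line set $\sigma^+_y=0$ and $h(y)=-\infty$. The projected pattern has two properties:
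\begin{enumerate}
\item[(i)] If $y$ is unbalanced for $\sigma^+$, the line over $y$ contains a point of $S$.
\item[(ii)] Each domain of $\sigma^+$ contains a $y$ whose line has a point of $S$ above $h(y)$.
\end{enumerate}
To prove them, take $y$ in or next to the support of $\sigma^+$. Let $H$ be the largest of $h(y)+1$ and the heights $h(y')$ of the neighbors of $y$. The point $(y,H)$ is a zero of $\sigma$. It has nonzero neighbors, each of which is the top of its line. Suppose that $(y,H)\notin S$, so that both signs occur among them.

If the line over $y$ is empty, these neighbors all have height $H$. Then $y$ has neighbors of both signs in $\sigma^+$, which proves (i).

If the line is not empty, there is a neighbor $y'$ with $h(y')=H>h(y)$ and $\sigma^+_{y'}=\sigma^+_y$. For $H=h(y)+1$, take a neighboring top whose sign in $\sigma$ is opposite to $\sigma_{y,h(y)}$. For $H>h(y)+1$, both signs occur among the neighboring tops at height $H$. So if $y$ maximizes $h$ on its domain, then $(y,H)\in S$, which proves (ii).

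Using bottom points instead gives a pattern $\sigma^-$ with the same support. It has the same properties, with the points in (ii) lying below the support of $\sigma$.

\sss*{Vanishing for an arbitrary kick}

Fix a coordinate direction, and let $\beta$ be the number of blocked cuts across it. We claim that
\be\label{twobeta}
\text{the slices that meet $D$ contain at least $2\beta$ points of $S$.}
\ee
Project $\sigma_S$ along any other direction. By (i), the result obeys (\ref{rule1}) for the projection of $S$. It meets the same slices, and the number of points of $S$ in each slice does not increase. By repeating this, we reduce the claim to a pattern obeying (\ref{rule1}) in three dimensions.

One more projection gives two planar patterns $\sigma^\pm$, whose columns are the images of the slices. They have the same blocks. For a block of width $w$, let $c^\pm$ and $b^\pm$ be the numbers appearing in (\ref{count}). By (ii), the corresponding slices contain $c^+$ points of $S$ above the support and $c^-$ points below it, all on nonempty lines. By (i), they contain at least $\max(b^+,b^-)$ further points on empty lines. Since (\ref{count}) holds for any planar pattern, the total is at least
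\be
c^++c^-+\frac{b^++b^-}2\geq2(w+1)~.
\ee
Summing over the blocks gives (\ref{twobeta}).

If $D$ is not empty, $S$ also has a point beyond each of its two extreme slices, so $\beta\leq|S|/2-1$. If $D$ is empty, $\beta=0$. With (\ref{cut}), this proves (\ref{main4}), and also (\ref{main5}) for spatial separations.

For local operators separated in time, $S$ spans $\Delta_t+1$ cuts, which include all the blocked ones. Each operator straddles exactly one cut. If the connected function is nonzero, each of the $\Delta_t+1-\beta$ open cuts must be straddled. The points in (\ref{twobeta}) belong to at least $\beta$ operators, and these straddle blocked cuts. Hence $k\geq\Delta_t+1$, which completes the proof of (\ref{main5}).

\sss*{The maximal range in two dimensions}

Take $d=2$ and a uniform kick with $K(1,0)\neq0$, and order the coordinates as $(n_1,t,n_2)$. Let $u=(-1)^j$ at the points $(j,j,0)$, $1\leq j\leq L$, and $u=0$ elsewhere. Then $a=Au$ is supported on $k=2L+4$ points: the points $(j,j,\pm1)$, and the four points of $\psi_0$ and $\psi_L$ in the plane $n_2=0$.

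Let $a'$ be the restriction of $a$ to a subset, and let $W(a',u')\neq0$. By (\ref{rule1}), $u'$ is supported in the plane $n_2=0$. The factors at $n_2=1$ then give $u'_{n_1,t,0}=a'_{n_1,t,1}$, so $u'$ is a restriction of $u$. If it were neither $0$ nor $u$, some point $(j+1,j,0)$ with $1\leq j<L$ would be unbalanced, violating (\ref{rule1}). The two remaining cases require $a'=0$ and $a'=a$, respectively. All nonempty proper subproducts of the operators $e^{2\pi ia_x\phi_x}$ thus average to zero, and
\be
\big|\la\mO_1\cdots\mO_k\ra_c\big|=|W(a,u)|=|K(1,0)|^L\neq0\qquad\text{at}\qquad\Delta=L+1=k/2-1~.
\ee
So for $d=2$ the bound (\ref{main4}) is attained at every even $k\geq6$.

\section{Discussion}\label{sec:6}

The vanishing found in \cite{HR} is the first level of a statement about the whole hierarchy: a correlation across a distance $\Delta$ requires a number of operators proportional to $\Delta$. In one spatial dimension this follows from the one-sided Fourier condition (\ref{oneside}), which the linear map shares with a large family of nonlinear ones. In higher dimensions it follows from the nearest-neighbor coupling alone.

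Some questions remain open. For local operators with $k\geq5$, we have determined the maximal range in the class of Sec.~\ref{sec:3} only to be $2k-6$ or $2k-5$. We have not shown that (\ref{main4}) is optimal for $d\geq3$. The argument of Sec.~\ref{sec:4} uses phases that vary from point to point to exclude cancellations, so it does not decide whether translation-invariant nonlinear kicks with $1\leq q\leq3$ have infinite range. Finally, our method rests on the signs of integers. In quantized torus maps the Fourier indices are defined only modulo the local Hilbert space dimension, and it would be interesting to know how much of the finite range survives.

\end{document}
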